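# The Epsilon Theorems with Equality: From Towers to Peano Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Hilbert's $\varepsilon$-calculus without equality, Herbrand complexity is bounded by a tower of exponentials in the number of critical formulas. We study three kinds of axioms that assert equations between $\varepsilon$-terms. With Ackermann's extensionality axiom, a bound of the same kind holds. With $\varepsilon$-equality formulas in vector form there is no such bound: 130 axioms of rank at most 2 suffice for arbitrarily large Herbrand complexity. Finally, we add an axiom that holds whenever $\varepsilon$ selects least witnesses. The epsilon theorems then remain true, but become equivalent to the $\Sigma_1$-soundness of Peano arithmetic.

## 1. Introduction

The $\varepsilon$-calculus [7] supplies each formula $A(x)$ with a term $\varepsilon_xA(x)$, and the *critical formulas*
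$$A(t)\to A(\varepsilon_xA(x))$$
say that this term is a witness if anything is. The epsilon theorems say that these terms can be removed from proofs. In particular, every provable existential formula has a Herbrand disjunction. Their importance for Hilbert's program lay in the finitary character of their proofs.

Moser and Zach [12] made this quantitative. Without equality, a proof of critical count $k$ yields a Herbrand disjunction of length at most $2^{3k}_{2k}$, however large its formulas are. Here $2^x_0=x$ and $2^x_{i+1}=2^{2^x_i}$. They also showed that a tower of height linear in $k$ is necessary. They named the calculus with equality as the main remaining problem, and expected the rank of the critical formulas to enter the bound.

Miyamoto and Moser [11] obtained bounds for that calculus which depend on the structure of the critical terms as well as on their number. They used a trick of Yukami [16] to explain why the $\varepsilon$-equality formulas must be restricted to matrices. Conservativity of the stronger extensionality axiom of Ackermann [1] and Bourbaki [3] is classical [4, 9, 10], but we know of no bound for it in terms of the number of axioms.

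This paper asks how much of the theorem of Moser and Zach survives when $\varepsilon$-terms may be equated. In Section 4 we prove a tower bound for the extensional calculus that depends only on the number of axioms. In Section 5 we show that the calculus with equality of [11] has no bound in terms of number and rank, despite the restriction to matrices.

The main result concerns the usual semantic justification of $\varepsilon$, in which the domain is well-ordered and $\varepsilon_xA$ is the least witness. This reading validates the *coherence axiom*
$$\forall x(A(x)\to B(x))\land A(\varepsilon_xB)\to\varepsilon_xA=\varepsilon_xB .$$
The axiom mentions neither numbers nor an order, and it is conservative over predicate logic. Nevertheless, we show in Section 6 that with it Herbrand complexity exceeds every provably recursive function of Peano arithmetic ($\mathrm{PA}$), even as a function of the number of symbols in the proof. In Section 7 we show that its epsilon theorems are equivalent to the $\Sigma_1$-soundness of $\mathrm{PA}$. So no elimination procedure for this logical calculus can be proved correct and terminating in $\mathrm{PA}$.

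Coherence is familiar as property $\alpha$ of choice functions [14] and as a condition on Stalnaker's selection functions [15]. Kocurek, Walsh and Weiss [8] interpret arithmetic in the logic of selection functions defined on all propositions, and conclude that this logic is not axiomatizable. Here the axiom is only a first-order schema, and the strength appears in the lengths of proofs.

## 2. The Epsilon Calculus: Syntax

We use the syntax of [12], with equality. An *$\varepsilon$-expression* $\varepsilon_xA(x)$ may contain variables that are bound further out. If it contains none, it is an *$\varepsilon$-term*. Expressions that differ only in the names of bound variables are identified, and $\equiv$ denotes syntactic identity.

**Definition 1.** An $\varepsilon$-expression in $A(x)$ is *subordinate* to $\varepsilon_xA(x)$ if it contains $x$. The *rank* of $\varepsilon_xA$, also written $\mathrm{rk}\,A$, is one more than the greatest rank of a subordinate expression, or $1$ if there is none. An $\varepsilon$-term $\varepsilon_xA(x;\bar a)$ is a *matrix* if its proper subterms are the free variables $\bar a$, each occurring once.

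Rank is unchanged when terms are substituted for variables or when proper subterms are replaced by other terms.

**Definition 2.** A *valuation* is a structure, with $=$ read as identity, together with an arbitrary assignment of elements to the free variables and the $\varepsilon$-terms. For quantifier-free formulas, $\Pi\models F$ means that every valuation satisfying $\Pi$ satisfies $F$.

Thus $\Pi\models F$ holds exactly if $F$ follows propositionally from $\Pi$ and the *ordinary equality axioms*. These say that $=$ is an equivalence relation respected by the function and predicate symbols.

**Definition 3.** Let $E(\bar a)$ contain no quantifiers and no $\varepsilon$. A *Herbrand disjunction* for $E$ is a formula $\bigvee_{i=1}^nE(\bar t_i)$, with $\varepsilon$-free terms $\bar t_i$, that is true under all valuations. The *Herbrand complexity* $\mathrm{HC}(E)$ is the least such $n$.

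## 3. Axiomatization

**Definition 4.** We consider the following schemata, where $\varepsilon_xA(x;\bar a)$ in (eq) is a matrix.

$$\begin{array}{ll}
\text{(eq)}&\bigwedge_i s_i=t_i\to\varepsilon_xA(x;\bar s)=\varepsilon_xA(x;\bar t)\\[2pt]
\text{(ext)}&\forall x(A(x)\leftrightarrow B(x))\to\varepsilon_xA=\varepsilon_xB\\[2pt]
\text{(coh)}&\forall x(A(x)\to B(x))\land A(\varepsilon_xB)\to\varepsilon_xA=\varepsilon_xB
\end{array}$$

In the language without quantifiers, (ext) takes the form
$$\mathrm{Ext}(A,B):\qquad (A(d_{AB})\leftrightarrow B(d_{AB}))\to\varepsilon_xA=\varepsilon_xB,$$
where $d_{AB}\equiv\varepsilon_x\neg(A\leftrightarrow B)$.

All our calculi have tautologies, ordinary equality axioms, critical formulas and modus ponens.

- $\mathrm{EC}^{\mathrm{eq}}_\varepsilon$ adds (eq). This is the calculus $\mathbf{EC}^=_\varepsilon$ of [11].
- $\mathrm{EC}^{\mathrm{ext}}_\varepsilon$ adds the formulas $\mathrm{Ext}(A,B)$.
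- $\mathrm{PC}^{\mathrm{ext}}_\varepsilon$ adds the quantifier axioms and rules, and (ext).
- $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$ is $\mathrm{PC}^{\mathrm{ext}}_\varepsilon$ together with (coh).

The *critical count* $\mathrm{cc}(\pi)$ is the number of distinct axioms of $\pi$ other than tautologies and ordinary equality axioms. We write $\mathrm{PC}^=$ for predicate logic with equality.

The Embedding Lemma of [12] translates $\exists xA(x)$ as $A(\varepsilon_xA)$ and $\forall xA(x)$ as $A(\varepsilon_x\neg A)$, and substitutes $\varepsilon$-terms for eigenvariables. This turns instances of (ext) into formulas $\mathrm{Ext}(A,B)$. Hence a $\mathrm{PC}^{\mathrm{ext}}_\varepsilon$-proof of $\exists\bar xE(\bar x)$ gives an $\mathrm{EC}^{\mathrm{ext}}_\varepsilon$-proof of some $E(\bar s)$ with no larger critical count.

## 4. The First Epsilon Theorem with Extensionality

The *principal term* of a critical formula is the term it belongs to. The principal terms of $\mathrm{Ext}(A,B)$ are $\varepsilon_xA$, $\varepsilon_xB$ and $d_{AB}$. The last has rank $\max(\mathrm{rk}\,A,\mathrm{rk}\,B)$.

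**Theorem 5.** *There is a constant $c$ with the following property. Let $E(\bar a)$ contain no quantifiers and no $\varepsilon$, and suppose $\mathrm{EC}^{\mathrm{ext}}_\varepsilon\vdash_\pi E(\bar s)$ with $\mathrm{cc}(\pi)\le k$, where $k\ge1$. If the principal terms of $\pi$ have $p$ different ranks, then*
$$\mathrm{HC}(E)\le 2^k_{cp}\le 2^k_{2ck}.$$

The difficulty is that extensionality may tie a term $e$ to a term of lower rank that contains $e$. To deal with this we add a second operator $\eta$, which has critical formulas but no extensionality axioms. Ranks and valuations treat the two operators alike. In this section an *axiom* is a critical formula for either operator or a formula $\mathrm{Ext}(A,B)$.

Let $e_1,\dots,e_m$ be distinct $\varepsilon$- or $\eta$-terms of rank $r$, listed in order of length, and let $A_i(x)$ be the formula from which $e_i$ is formed. Terms $u_1,\dots,u_m$ determine a *replacement* $\sigma$, which replaces each outermost occurrence of a term $e_i$ by $u_i$. The formula $\sigma A_i$ depends only on $u_1,\dots,u_{i-1}$. An axiom is *passive* if none of its principal terms is among the $e_i$.

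**Lemma 6.** *If $\mathrm{rk}\,A\le r$, then $\sigma(A(t))\equiv(\sigma A)(\sigma t)$. Hence $\sigma$ maps a passive axiom with principal terms of rank at most $r$ to an axiom of the same kind and the same ranks.*

*Proof.* Suppose an occurrence of $e_i$ in $A(t)$ is neither within a substituted copy of $t$ nor already an occurrence of $e_i$ in $A(x)$. Then it comes from an expression in $A(x)$ that contains $x$. That expression is subordinate, so it has rank less than $r$, a contradiction. ∎

A *reduction* of a finite set $\Pi$ of axioms consists of a finite set $\Pi'$ of axioms and a finite set $\Sigma$ of replacements such that:

1. every valuation satisfying $\Pi'$ satisfies $\sigma\Pi$ for some $\sigma\in\Sigma$;
2. every principal term of $\Pi'$ has the rank of some principal term of $\Pi$.

The next two lemmas use the lexicographic measure of progress from the substitution method [2].

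**Lemma 7.** *Let $\Pi$ have at most $k$ axioms, and let $r$ be the greatest rank of its principal terms. Then $\Pi$ has a reduction with $|\Pi'|,|\Sigma|\le2^{2^{O(k)}}$ in which no principal $\varepsilon$-term has rank $r$.*

*Proof.* Let $e_i\equiv\varepsilon_xA_i$, for $1\le i\le m$, be the principal $\varepsilon$-terms of rank $r$. We may assume $1\le m\le3k$. Call $(A_i,B)$ a *mixed pair* if $\mathrm{rk}\,B<r$ and $\Pi$ contains $\mathrm{Ext}(A_i,B)$ or $\mathrm{Ext}(B,A_i)$.

*The procedure.* Fix a valuation. Put $h_{CD}\equiv\eta_x\neg(C\leftrightarrow D)$, and write $C\approx D$ if $C(h_{CD})\leftrightarrow D(h_{CD})$ is true. We keep a list of *visited* formulas and a list of *anchors*. Both start empty and grow only at the end.

A round defines a replacement $\sigma$ by doing the following for $i=1,\dots,m$.

- Append $\sigma A_i$ to the visited formulas.
- If $\sigma A_i\approx B$ for some anchor $B$, call $i$ *anchored* and put $u_i\equiv\varepsilon_xB$ for the first such $B$.
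- Otherwise put $u_i\equiv\eta_xC$ for the first visited $C$ with $\sigma A_i\approx C$.

After the round, look for a mixed pair $(A_i,B)$ with $i$ not anchored and $\sigma A_i\approx\sigma B$. If there is one, take the first, append $\sigma B$ to the anchors, and start a new round. If there is none, the procedure *succeeds*. In any case we stop after $2^m$ rounds.

*The reduction.* A run is determined by at most $(m+1)2^m$ choices, each among $2^{O(k)}$ alternatives. So, as the valuation varies, there are at most $2^{2^{O(k)}}$ runs.

Fix a run $\rho$, and let $\sigma$ range over its rounds. Let $\mathcal L$ consist of the formulas $\sigma B$ for mixed pairs $(A_i,B)$. Let $\mathcal F$ consist of $\mathcal L$ and the visited formulas. Let $W$ consist of:

- the terms $\eta_xC$ and $h_{CD}$, for $C,D\in\mathcal F$;
- the terms $\varepsilon_xB$ and $d_{BB'}$, for $B,B'\in\mathcal L$;
- the terms $\sigma t$, for critical formulas $A_i(t)\to A_i(e_i)$ in $\Pi$.

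Let $\Pi_\rho$ consist of:

- all critical formulas with witness in $W$ that belong to one of these terms $\eta_xC$, $h_{CD}$ or $\varepsilon_xB$;
- the axioms $\mathrm{Ext}(B,B')$, for $B,B'\in\mathcal L$;
- the images of the passive axioms of $\Pi$ under the last replacement of $\rho$.

Put $\Pi'=\bigcup_\rho\Pi_\rho$, and let $\Sigma$ be the set of last replacements. The claims about sizes and ranks follow from the construction and Lemma 6.

*Success.* Take a valuation satisfying $\Pi'$ and consider its own run. By the critical formulas for the $h_{CD}$, two members of $\mathcal F$ are related by $\approx$ exactly if they agree at all terms of $W$. In particular, $\approx$ is an equivalence relation on $\mathcal F$.

Assign to each round the vector in $\{0,1\}^m$ whose $i$th entry is $1$ if $i$ is anchored. Suppose an anchor is added, and let $i$ be least such that $\sigma A_i$ is equivalent to it. This class contained no anchor before, so $i$ was not anchored. By induction on $j<i$, the next round leaves $\sigma A_j$, $u_j$ and the $j$th entry unchanged. It therefore leaves $\sigma A_i$ unchanged and makes $i$ anchored. So the vectors increase lexicographically, and the run succeeds within $2^m$ rounds.

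*Correctness.* Let $\sigma$ be the last replacement. Each $u_i$ lies in $W$ and is the $\varepsilon$- or $\eta$-term of a formula equivalent to $\sigma A_i$. The critical formulas of $\Pi_\rho$ therefore give
$$(\sigma A_i)(w)\to(\sigma A_i)(u_i)\qquad\text{for all }w\in W.\tag{1}$$
By Lemma 6, this makes the images of the critical formulas for the $e_i$ true. The images of the passive axioms belong to $\Pi'$.

It remains to consider an axiom $\mathrm{Ext}(A,B)$ that is not passive. Then $d_{AB}$ is some $e_l$. Suppose the antecedent of its image is true. By (1) for $l$, the formulas $\sigma A$ and $\sigma B$ agree on $W$, so $\sigma A\approx\sigma B$.

If $A$ and $B$ both have rank $r$, the procedure assigned the same term to $\varepsilon_xA$ and $\varepsilon_xB$. Otherwise, by symmetry, $A\equiv A_i$ and $(A_i,B)$ is mixed. Since the run succeeded, $u_i\equiv\varepsilon_xB'$ for an anchor $B'\approx\sigma B$. As $d_{B',\sigma B}\in W$, the axiom $\mathrm{Ext}(B',\sigma B)$ gives $u_i=\varepsilon_x\sigma B$, which is the required equation. ∎

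**Lemma 8.** *Suppose in addition that all principal terms of rank $r$ are $\eta$-terms. Then $\Pi$ has a reduction with $|\Pi'|,|\Sigma|\le2^{2^{O(k)}}$ in which no principal term has rank $r$.*

*Proof.* Let $e_i\equiv\eta_xA_i$, for $1\le i\le m\le k$, be these terms, and fix a valuation. Start with every $u_i$ equal to a fixed free variable. As long as the image of some critical formula $A_i(t)\to A_i(e_i)$ of $\Pi$ is false, take the first such formula and change $u_i$ to $\sigma t$.

Each step turns $(\sigma A_i)(u_i)$ from false to true and does not affect $(\sigma A_j)(u_j)$ for $j<i$. So there are fewer than $2^m$ steps, and at most $(k+1)^{2^m}$ possible runs. Let $\Sigma$ consist of their last replacements, and let $\Pi'$ consist of the images of the passive axioms under these. ∎

*Proof of Theorem 5.* Suppose $\Pi\models\bigvee_iE(\bar s_i)$, and let $(\Pi',\Sigma)$ be a reduction of $\Pi$. For every replacement $\sigma$ we have $\sigma\Pi\models\bigvee_iE(\sigma\bar s_i)$. To see this, pass from a given valuation to the one that assigns to each $\varepsilon$- or $\eta$-term $e$ the old value of $\sigma e$. It follows that
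$$\Pi'\models\bigvee_{\sigma\in\Sigma}\bigvee_iE(\sigma\bar s_i).$$

Start with the axioms of $\pi$ and apply Lemmas 7 and 8 alternately. After at most $2p$ steps no axioms remain. Each step raises a common bound on the numbers of axioms and disjuncts by a fixed number of exponentials. Finally, replace the distinct outermost $\varepsilon$- and $\eta$-terms by distinct new free variables. The second inequality holds because $p\le2k$. ∎

**Corollary 9.** *Suppose $\mathrm{EC}^{\mathrm{eq}}_\varepsilon\vdash_\pi E(\bar s)$ with $\mathrm{cc}(\pi)\le k$. Suppose the critical terms and the matrices in instances of (eq) have rank at most $r$, and each of these matrices contains at most $q$ occurrences of $\varepsilon$, where $k,q\ge1$. Then $\mathrm{HC}(E)\le2^{qk}_{cr}$.*

*Proof.* We show by induction that if a term $e(\bar a)$ contains $q$ occurrences of $\varepsilon$, then $\bar s=\bar t\to e(\bar s)=e(\bar t)$ follows from $q$ extensionality axioms. The ordinary equality axioms handle function symbols.

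If $e\equiv\varepsilon_xB(x,\bar a)$, let $d\equiv d_{B(x,\bar s),B(x,\bar t)}$. Apply the induction hypothesis to the outermost $\varepsilon$-terms of $B(a_0,\bar a)$, with the sequences $(d,\bar s)$ and $(d,\bar t)$. This gives $B(d,\bar s)\leftrightarrow B(d,\bar t)$, and one more axiom gives the equation.

Every proper $\varepsilon$-subexpression of a matrix is subordinate to an enclosing one, so all ranks are at most $r$. Now apply Theorem 5. ∎

## 5. Lower Bounds with Epsilon Equality

The parameter $q$ in Corollary 9 cannot be removed.

**Theorem 10.** *For every $n\ge1$ there are a formula $E_n$ without quantifiers or $\varepsilon$, and terms $\bar s$, such that*

1. *$E_n(\bar s)$ has an $\mathrm{EC}^{\mathrm{eq}}_\varepsilon$-proof of critical count at most $130$ and rank at most $2$, but*
2. *$\mathrm{HC}(E_n)\ge(n+1)/5$.*

We use constants $0,1,a_0,a_1,b_1,\dots,b_5$ and $c_1,\dots,c_n$. Put
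$$g(x,u)\equiv\varepsilon_y\bigl(x=x\land(y=1\leftrightarrow u=a_1)\bigr),$$
$$D(x;\bar s,\bar t)\equiv\bigvee_{j=1}^n\neg\bigl(g(x,s_j)=1\leftrightarrow g(x,t_j)=1\bigr).$$
The argument $x$ serves only to make $g(x,u)$ subordinate, so that it can be part of a matrix.

**Lemma 11.** *For any terms $\bar s,\bar t,b,b'$, the formula*
$$\bar s=\bar t\land D(b;\bar s,\bar t)\land D(b';\bar s,\bar t)\to b=b'$$
*follows from two critical formulas and one instance of (eq), all of rank $2$.*

*Proof.* Put
$$G(\bar u)\equiv\varepsilon_x\bigl[(x=b\land D(x;\bar u,\bar t))\lor(x=b'\land D(x;\bar s,\bar u))\bigr].$$
Assume the antecedent. Every instance of $D(x;\bar s,\bar s)$ is propositionally false, so the critical formula for $G(\bar s)$ with witness $b$ gives $G(\bar s)=b$. In the same way, the critical formula for $G(\bar t)$ with witness $b'$ gives $G(\bar t)=b'$.

The occurrences of the $u_j$ are maximal proper subterms of $G(\bar u)$. So $G(\bar s)$ and $G(\bar t)$ are instances of one matrix, and one instance of (eq) equates them. ∎

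We now define $E_n$. Its variables are $y_{pj}$ and $z^\delta_{pj}$, for $1\le p\le5$, $1\le j\le n$ and $\delta\in\{0,1\}$. Let $\prec_1$ be the usual order on $\{1,\dots,n\}$, and let $\prec_0$ be its reverse. With empty disjunctions read as false, put
$$B^\delta_{pj}\equiv\bigvee_{l\prec_\delta j}\bigl(c_l=a_\delta\land\neg(y_{pl}=1\leftrightarrow z^\delta_{pl}=1)\bigr),\qquad K^\delta_j\equiv\bigvee_{p<p'}(B^\delta_{pj}\land B^\delta_{p'j}).$$
Let $d^\delta_j$ be a new function symbol $f^\delta_j$ applied to the variables of $K^\delta_j$. Let $H$ be the conjunction of the following quantifier-free statements.

- The nine constants $0,1,a_0,a_1,b_1,\dots,b_5$ are distinct.
- For some $i\in\{0,\dots,n\}$, we have $c_j=a_1$ for all $j\le i$ and $c_j=a_0$ for all $j>i$.
- For all $\delta$ and $j$, we have $K^\delta_j\to d^\delta_j=c_j$ and $\neg K^\delta_j\to d^\delta_j=a_\delta$.

Finally, put
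$$E_n\equiv H\to\bigvee_{p=1}^5\bigwedge_{j=1}^n(y_{pj}=1\leftrightarrow c_j=a_1).$$

*Proof of Theorem 10.* (1) Substitute $g(b_p,c_j)$ for $y_{pj}$. By recursion along $\prec_\delta$, substitute $g(b_p,d^\delta_j)$ for $z^\delta_{pj}$, where the earlier substitutions have already been made in $d^\delta_j$.

Ten critical formulas, with witnesses $1$ and $0$, show that $H$ implies $g(b_p,a_1)=1$ and $g(b_p,a_0)\ne1$ for all $p$. For each $\delta$ and each of the ten pairs $b_p,b_{p'}$ with $p<p'$, we also apply Lemma 11 twice. The first application is to $\bar c$ and $\bar d^\delta$, and the second is to $\bar d^\delta$ and $\bar a_\delta=(a_\delta,\dots,a_\delta)$. This makes $10+2\cdot10\cdot2\cdot3=130$ axioms.

Take a valuation that satisfies these axioms and $H$, and fix $\delta$. The set $I=\{j:c_j=a_\delta\}$ is an initial segment for $\prec_\delta$. For $j\in I$ we have $d^\delta_j=c_j$, whether or not $K^\delta_j$ holds. Call $p$ *bad* if $g(b_p,c_j)=1$ and $g(b_p,d^\delta_j)=1$ differ in truth value for some $j\in I$.

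If two indices were bad, then $K^\delta_j$ would hold for all $j\notin I$. This would give $\bar d^\delta=\bar c$, contrary to Lemma 11. So at most one index is bad. Hence all $K^\delta_j$ are false, and $\bar d^\delta=\bar a_\delta$. By Lemma 11 again, $D(b_p;\bar d^\delta,\bar a_\delta)$ holds for at most one $p$. Thus all but at most two indices $p$ satisfy
$$g(b_p,c_j)=1\leftrightarrow g(b_p,a_\delta)=1\qquad\text{for all }j\in I.$$
The two values of $\delta$ exclude at most four indices. Any remaining index makes the conclusion of $E_n$ true.

(2) For $0\le i\le n$, let $M_i$ be the structure on the nine constants in which $c_j=a_1$ for $j\le i$ and $c_j=a_0$ for $j>i$. Interpret the $f^\delta_j$ by the case distinctions in $H$. Give free variables and any other function symbols the value $0$.

Every instance of $H$ is true in $M_i$, and an $\varepsilon$-free term has value $1$ exactly if it is the constant $1$. Suppose an instance of $E_n$, with $t_{pj}$ in place of $y_{pj}$, is true in $M_i$. Then $\{j:t_{pj}\equiv1\}=\{1,\dots,i\}$ for some $p$. So each instance is true in at most five of the $n+1$ structures. ∎

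## 6. Lower Bounds with Coherence

A function is *provably recursive* in $\mathrm{PA}$ if its graph has a $\Sigma_1$ definition $\varphi(x,y)$ with $\mathrm{PA}\vdash\forall x\exists y\,\varphi$.

**Theorem 12.** *Let $f$ be provably recursive in $\mathrm{PA}$. There are formulas $E_k(\bar x)$, for $k\ge1$, in a fixed finite language and without quantifiers or $\varepsilon$, such that*

1. *$\exists\bar xE_k$ has a $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$-proof with critical count $O(k)$ and $O(k^2)$ symbols, but*
2. *$\mathrm{HC}(E_k)\ge f(k)$.*

The proof combines Zermelo's iteration of a choice function [17] with the method of definable cuts [6]. Ordinarily a cut has to be shortened anew for each further instance of induction. With coherence, a single cut satisfies all instances.

The language has $0,S,+,\cdot,<$ and function symbols $\mathrm{pd}(x)$, $s[i]$, $\mathrm{upd}(s,i,x)$ and $\mathrm{new}(s)$. Let $T_0(\bar u)$ be the conjunction of the recursion equations for $+$ and $\cdot$ and the formulas
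$$Sx\ne0,\qquad\mathrm{pd}(Sx)=x,\qquad x\ne0\to x=S\,\mathrm{pd}(x),$$
$$\neg\,x<0,\qquad\neg\,x<x,\qquad x<y\land y<z\to x<z,\qquad x<Sy\leftrightarrow(x<y\lor x=y),$$
$$\mathrm{upd}(s,i,x)[i]=x,\qquad j\ne i\to\mathrm{upd}(s,i,x)[j]=s[j],\qquad\mathrm{new}(s)\ne s[j].$$
Let $T$ be its universal closure. It has a *standard model* on $\mathbb N$, with primitive recursive operations. In this model $s[i]$ is the exponent of the $i$th prime in $s+1$, $\mathrm{upd}(s,i,x)$ changes that exponent to $x$, and $\mathrm{new}(s)=s+1$.

Define
$$\begin{aligned}
N(x,s,i)&\equiv\forall j\,(j<i\to x\ne s[j]),\\
Z(s,n)&\equiv\forall i\,\bigl(i<n\to s[i]=\varepsilon_xN(x,s,i)\bigr),\\
J(n)&\equiv\exists s\,Z(s,n).
\end{aligned}$$
Thus $J(n)$ says that the operation of choosing a new element can be iterated $n$ times.

The next three lemmas are proved from $T$ within $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$. We substitute equals for equals in arbitrary formulas, which is justified by (ext) and induction on formulas. Since $N(\mathrm{new}(s),s,i)$ holds, a critical formula gives
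$$Z(s,n)\land i<n\to N(s[i],s,i).\tag{2}$$

**Lemma 13.** *$J$ contains $0$, is closed under $S$, and is closed downward under $<$.*

*Proof.* $J(0)$ holds vacuously, and downward closure follows from transitivity.

Suppose $Z(s,n)$, and put $s'=\mathrm{upd}(s,n,\varepsilon_xN(x,s,n))$. Then $s'[j]=s[j]$ for $j<n$. So for $i<Sn$ the formulas $N(x,s',i)$ and $N(x,s,i)$ are equivalent, and by (ext) their $\varepsilon$-terms are equal. Hence $Z(s',Sn)$. ∎

**Lemma 14.** *For every formula $X$, possibly with parameters and further symbols,*
$$J(n)\land\exists i{<}n\,X(i)\to\exists m{<}n\,\bigl(X(m)\land\forall j{<}m\,\neg X(j)\bigr).$$

*Proof.* Take $s$ with $Z(s,n)$, and put
$$Y(x)\equiv\exists i{<}n\,(X(i)\land x=s[i]).$$
This formula has a witness, so $\varepsilon_xY=s[m]$ for some $m<n$ with $X(m)$. Suppose that $j<m$ and $X(j)$. Put
$$C(x)\equiv x=s[j]\lor x=s[m].$$
We have $\forall x(C(x)\to Y(x))$ and $C(\varepsilon_xY)$. So (coh) gives $\varepsilon_xC=s[m]$.

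By (2) and transitivity we also have $\forall x(C(x)\to N(x,s,j))$. Moreover $\varepsilon_xN(x,s,j)=s[j]$, which satisfies $C$. So (coh) gives $\varepsilon_xC=s[j]$.

Hence $s[m]=s[j]$, which contradicts (2) for $m$. ∎

**Lemma 15.** *For every formula $X$,*
$$X(0)\land\forall x\bigl(J(x)\land X(x)\to X(Sx)\bigr)\to\forall x\bigl(J(x)\to X(x)\bigr).$$
*Consequently, every $\mathrm{PA}$-proof of a sentence $A$ can be transformed primitive recursively into a $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$-proof of $T\to A^J$, where $A^J$ is $A$ with its quantifiers relativized to $J$.*

*Proof.* Assume the antecedent, and suppose $J(n)$ and $\neg X(n)$. Then $J(Sn)$, so Lemma 14 gives a minimal $m<Sn$ with $\neg X(m)$. Since $m\ne0$, we have $m=S\,\mathrm{pd}(m)$ and $\mathrm{pd}(m)<m$. Thus $\mathrm{pd}(m)$ satisfies both $J$ and $X$. This gives $X(m)$, a contradiction.

For $x$ in $J$, induction on $y$ now shows first that $J(x+y)$, and then that $J(x\cdot y)$, for all $y$ in $J$. So $J$ is closed under $0,S,+,\cdot$. The relativized universal axioms of $\mathrm{PA}$ follow from $T$, and its relativized induction axioms are instances of the displayed schema. A $\mathrm{PA}$-proof can therefore be translated line by line. ∎

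We also need the formalized Davis–Putnam–Robinson–Matiyasevich theorem [5]. It states that every $\Sigma_1$ formula is equivalent, provably in $I\Delta_0+\exp$, to a formula $\exists\bar z\,(p=q)$ with arithmetical terms $p$ and $q$.

*Proof of Theorem 12.* Choose $p$ and $q$ so that $\exists\bar z\,p(x,y,\bar z)=q(x,y,\bar z)$ defines the graph of $f$ and is provably total in $\mathrm{PA}$. Let $P$ be a new unary predicate, which plays the part of Parikh's feasibility predicate [13]. Let $E_k(\bar u,w,y,\bar z)$ be
$$T_0(\bar u)\land P(0)\land(P(w)\to P(Sw))\ \to\ p(S^k0,y,\bar z)=q(S^k0,y,\bar z)\land P(y).$$

(1) Assume $T$, $P(0)$ and $\forall w(P(w)\to P(Sw))$. By Lemma 15, $P$ holds throughout $J$. The same lemma, applied to the totality of $f$, then gives a proof, independent of $k$, of
$$\forall x\Bigl(J(x)\to\exists y\exists\bar z\,\bigl(p(x,y,\bar z)=q(x,y,\bar z)\land P(y)\bigr)\Bigr).$$
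We obtain $J(S^k0)$ from Lemma 13 by $k$ instantiations. Discharging the assumptions and moving the quantifiers to the front gives the existential closure of $E_k$. The proof has $O(k)$ lines of $O(k)$ symbols each.

(2) Take fewer than $f(k)$ instances of $E_k$. Evaluate their terms in the standard model of $T$, giving free variables and any other function symbols the value $0$. Some $m<f(k)$ is not the value of any term substituted for $w$. Interpret $P$ as $\{0,\dots,m\}$.

Then the antecedent of every instance is true. The equation in its consequent can hold only if the term substituted for $y$ has value $f(k)$, and $P$ is false of that number. So all the instances are false. ∎

**Corollary 16.** *For every function $f$ provably recursive in $\mathrm{PA}$, there are valid existential sentences with $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$-proofs of $O(k^2)$ symbols, all of whose proofs in $\mathrm{PC}^=$ or $\mathrm{PC}^{\mathrm{ext}}_\varepsilon$ have critical count greater than $f(k)$.*

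*Proof.* We may assume $f\ge1$. Apply Theorem 12 to the function $k\mapsto2^{f(k)}_{2cf(k)}+1$, and use the Embedding Lemma and Theorem 5. ∎

## 7. The Strength of the Epsilon Theorems

Let $\mathrm{PRA}$ be primitive recursive arithmetic, formulated as a first-order theory.

**Theorem 17.** *The following statements are equivalent, provably in $\mathrm{PRA}$.*

1. *(Extended first epsilon theorem.) If $E$ contains no quantifiers and no $\varepsilon$, and $\mathrm{PC}^{\mathrm{coh}}_\varepsilon\vdash\exists\bar xE(\bar x)$, then $E$ has a Herbrand disjunction.*
2. *(Second epsilon theorem.) Every $\varepsilon$-free theorem of $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$ is a theorem of $\mathrm{PC}^=$.*
3. *Every $\Sigma_1$ sentence provable in $\mathrm{PA}$ is true.*

*In particular, (1) and (2) are true but unprovable in $\mathrm{PA}$.*

*Proof.* (1) ⇔ (2). Herbrand's theorem for $\mathrm{PC}^=$ is provable in $\mathrm{PRA}$; see [6, 7]. It says that a formula is provable exactly if its Herbrand normal form has a Herbrand disjunction. Every formula logically implies its Herbrand normal form, and an existential formula is its own Herbrand normal form. The equivalence follows.

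(1) ⇒ (3). By [5], the $\Sigma_1$ truth predicate is equivalent, provably in both $\mathrm{PRA}$ and $\mathrm{PA}$, to a formula $\exists\bar z\,p(x,\bar z)=q(x,\bar z)$. Reason in $\mathrm{PRA}$, and suppose that $\mathrm{PA}$ proves the $\Sigma_1$ sentence with code $n$. Then $\mathrm{PA}$ proves $\exists\bar z\,p(S^n0,\bar z)=q(S^n0,\bar z)$. By Lemma 15, $\mathrm{PC}^{\mathrm{coh}}_\varepsilon$ proves
$$\exists\bar u\exists\bar z\,\bigl(T_0(\bar u)\to p(S^n0,\bar z)=q(S^n0,\bar z)\bigr).$$
By (1), this formula has a Herbrand disjunction.

Evaluation of quantifier-free formulas in the standard model of $T$ is primitive recursive. $\mathrm{PRA}$ verifies that it makes the disjunction and all instances of $T_0$ true. So some disjunct supplies a solution of the equation, and the sentence with code $n$ is true.

(3) ⇒ (1). Let $\pi$ be a proof of $\exists\bar xE$. We may assume that this formula is closed and that the finite language of $\pi$ contains a constant. We construct from $\pi$ a $\mathrm{PA}$-proof of the $\Sigma_1$ sentence "$E$ has a Herbrand disjunction".

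That proof runs as follows. Suppose there is no such disjunction. Then the closed $\varepsilon$-free instances of $\neg E$ and of the ordinary equality axioms form a propositionally consistent set. Decide the closed $\varepsilon$-free atomic formulas in order of their codes, making each true if this preserves consistency. This defines a truth assignment arithmetically. Take as domain the least codes of the resulting equality classes of terms. We obtain an arithmetically defined structure that satisfies $\forall\bar x\neg E$.

In this structure, interpret $\varepsilon_xA$ as the least element satisfying $A$, or as the least element of the domain if there is no witness. By recursion on syntax, carried out outside $\mathrm{PA}$, each of the finitely many terms and formulas of $\pi$ receives an arithmetical definition. The least number principle shows in $\mathrm{PA}$ that the terms are well defined and that the critical formulas hold.

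The instances of (ext) hold because the choice depends only on the set defined. The instances of (coh) hold because a subset that contains the least element of a set has the same least element. Following $\pi$ line by line, $\mathrm{PA}$ concludes that the structure satisfies $\exists\bar xE$. This is the desired contradiction.

The construction of this $\mathrm{PA}$-proof is primitive recursive in $\pi$, and $\mathrm{PRA}$ verifies that its output is a proof. By (3), its conclusion is true.

Finally, (3) is true and implies the consistency of $\mathrm{PA}$. The last assertion now follows from Gödel's second incompleteness theorem. ∎

## 8. Conclusion and Further Work

The schemata (eq), (ext) and (coh) are all conservative over predicate logic, but their elimination costs differ sharply. Extensionality preserves a tower bound in the number of axioms. The logically weaker schema (eq) admits no bound in that number, because a single instance constrains arbitrarily many subordinate terms. Eliminating coherence requires exactly the $\Sigma_1$-soundness of Peano arithmetic.

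Two questions are not settled here. Theorem 10 uses the vector form of (eq) adopted in [11], whereas Hilbert and Bernays change one argument at a time. Corollary 9 covers their form too, but we do not know whether the parameter $q$ is needed for it. For coherence, Theorem 17 gives a computable bound in terms of the whole proof. We do not know whether there is a bound in terms of the critical count alone. By Theorem 12, no such bound can be provably recursive in $\mathrm{PA}$.
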